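\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\seq}{\subseteq}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ba}{\mathscr{B}}
\newcommand{\PH}{\mathscr{P}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\pperp}{{{\perp}{\perp}}}
\DeclareMathOperator{\coz}{coz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\title[Projectable hulls and germs at minimal primes]{Projectable hulls of unital
Archimedean lattice-groups, through germs at minimal primes}
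\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification.} Primary: 06F20.
Secondary: 54D35.}
\keywords{Lattice-ordered group, Projectable hull, Essential extension,
Minimal prime ideal, Yosida representation, Stone space.}

\begin{document}

\begin{abstract}
Ball, Marra, McNeill, and Pedrini described the projectable hull of an Archimedean
lattice-ordered group $G$ with a strong unit as a group of continuous functions on a
zero-dimensional compactification of the minimal spectrum of $G$. We give a short proof
of their theorem. Any projectable essential extension of $G$ embeds in the product of its
groups of germs at the minimal primes of $G$, and in that product the projection onto the
polar of an element of $G$ is just restriction to the support of that element. The universal
property of the hull thereby becomes an inclusion between two subgroups of one product.
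Neither Freudenthal's Spectral Theorem, nor the theory of covers, nor the prior existence
of the hull is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A lattice-ordered group is projectable if it splits along the polar of each of its
elements. The property is familiar as the hypothesis of Freudenthal's Spectral Theorem
\cite[40.2]{LZ}. When it fails, one looks for the least essential extension in which it
holds, the \emph{projectable hull}. Constructions of this hull go back to Chambless
\cite{Chambless} and Conrad \cite{Conrad73}; see also Bleier \cite{Bleier}.

For Archimedean groups with a strong unit, Ball, Marra, McNeill, and Pedrini \cite{BMMP}
identified the hull with an explicit group of continuous functions on a compactification
of the space of minimal prime ideals. Hager and McGovern extended the description to weak
units by topological means. They characterised the Yosida space of the hull by a
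minimality property among covers, and recovered the hull from that space
(\cite{HM1}, cf.\ \cite{HKM}). They then showed that the compactification in question has
the minimality property \cite{HM2}. Our purpose is to prove the theorem of \cite{BMMP} by
a short algebraic argument. We first fix terminology and recall what the theorem says.

All lattice-ordered groups, or \emph{$\ell$-groups}, are Abelian. An \emph{ideal} is a
convex $\ell$-subgroup, and a proper ideal is \emph{prime} if the quotient by it is
totally ordered. The objects of the category $\U$ are the pairs $(G,u)$ with $G$ an
Archimedean $\ell$-group, possibly zero, and $u\geq0$ a \emph{strong unit}: each element
of $G$ lies below a multiple of $u$. The morphisms are the unit-preserving
$\ell$-homomorphisms. For $Y$ compact, the $\ell$-group $\C(Y)$ of continuous real
functions carries the unit $1$.

\begin{notation}
We fix a $\U$-object $(G,u)$. We write $X$ for its space of maximal ideals and $Z$ for its
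space of minimal prime ideals. The \emph{support} of $g\in G$ is
\[
\Ss(g):=\{\p\in Z\mid g\notin\p\}.
\]
The supports are a base for the topology of $Z$. We let $\Ba$ be the Boolean algebra of
subsets of $Z$ that they generate, and $W$ the Stone space of ultrafilters of $\Ba$.
In \cite{BMMP} the spaces $X$, $Z$, and $W$ are called $X_G$, $Z_G$, and $w_GZ_G$.
\end{notation}

The space $Z$ is densely embedded in $W$ by $\p\mapsto\{A\in\Ba\mid\p\in A\}$, and the
traces on $Z$ of the clopen subsets of $W$ are exactly the members of $\Ba$. Each
$\p\in Z$ lies in just one maximal ideal $\lambda(\p)$, and $\lambda\colon Z\to X$ is
onto \cite[2.4.3, 2.4.5]{BKW}. Let $\widehat g\in\C(X)$ be the Yosida representative of
$g\in G$. The theorem asserts that $\widehat g\circ\lambda$ extends to a continuous
function $g^\sharp$ on $W$, and that these functions, together with the characteristic
functions of clopen sets, generate in $\C(W)$ an $\ell$-group $\PH(G)$ that is the
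projectable hull of $G$.

The longest part of the proof in \cite{BMMP} is the construction of an embedding of
$\PH(G)$ into a given projectable essential extension $H$. The map is defined on
generators, extended to a Boolean algebra of characteristic functions, and then extended
to piecewise expressions. It is shown to be well defined by an induction on Boolean
terms, using the isomorphisms between three algebras of polars. After that, preservation
of the operations and injectivity remain to be checked.

We avoid these steps by working modulo the minimal primes before passing to real values.
Let $L\seq\prod_{\p\in Z}G/\p$ consist of the elements that are piecewise in $G$ with
respect to $\Ba$. The group $H$ embeds in a product $\prod_{\p\in Z}H/O_\p$ that contains
$\prod_{\p\in Z}G/\p$, and projectability of $H$ forces $L\seq H$ (Lemma~\ref{l:min}).
Taking real values maps $L$ onto $\PH(G)$. This map is injective because it is injective
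on $G$, which is order-dense in $L$ (Theorem~\ref{t:iso}). The functions $g^\sharp$
themselves come from one explicit estimate (Lemma~\ref{l:sharp}). The main result,
Theorem~\ref{t:main}, follows at once.

Several ingredients have a history. Building a hull from finite partitions is the idea
behind the direct limits of \cite{Chambless}, and piecewise descriptions appear in
\cite{HKM,BMMP}; we claim no novelty for $L$. The ideals $O_\p$ are modelled on the
germinal ideals of sheaf representation theory \cite{Keimel}. The auxiliary Boolean
algebra in Lemma~\ref{l:min} is an analogue of the algebra of clopen sets of local type in
\cite[\S2]{HW}. The estimate in Lemma~\ref{l:sharp} is the usual approximation by step
functions, which also underlies Freudenthal's theorem. What we contribute is the
comparison of $L$ with $H$ through germs at the minimal primes of $G$, and the resulting
proof.

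\section{Preliminaries}\label{s:prelim}

\subsection{Polars and minimal primes}
In an $\ell$-group $H$ we write $x\perp y$ for $|x|\wedge|y|=0$. The \emph{polar}
$T^\perp$ of $T\seq H$ is the ideal of all elements orthogonal to every member of $T$. We
call $H$ \emph{projectable} if $H=y^\pperp+y^\perp$ for each $y\in H$. In an Archimedean
$\ell$-group polars and bands coincide \cite[11.1.10]{BKW}, so in $\U$ this is the
principal projection property used in \cite{BMMP}.

We need the following textbook facts, valid in every $\ell$-group $G$; see
\cite[\S2.4 and 3.4.13]{BKW}.
\begin{enumerate}
\item[(P1)] The minimal primes of $G$ have intersection $\{0\}$.
\item[(P2)] If $\p\in Z$ and $g\in G$, then $g\in\p$ if and only if $g\perp k$ for some
$k\in G\setminus\p$.
\item[(P3)] $\Ss(k)\cap\Ss(k')=\Ss(|k|\wedge|k'|)$ for all $k,k'\in G$.
\end{enumerate}

\subsection{The Yosida representation}
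We use Yosida's theorem \cite{Yosida} in the following form. The space $X$ is compact
Hausdorff, and there is an injective $\U$-morphism $G\to\C(X)$, $g\mapsto\widehat g$, such
that $\widehat g(\m)=0$ if and only if $g\in\m$.

\subsection{Essential extensions and hulls}
An \emph{extension} in $\U$ is a monomorphism, that is, an injective morphism. We treat it
as an inclusion $G\seq H$. It is \emph{essential} if every $\U$-morphism with domain $H$
that is injective on $G$ is injective.

\begin{definition}\label{d:hull}
A \emph{projectable hull} of $(G,u)$ is an essential extension $\epsilon\colon G\to K$ in
$\U$, with $K$ projectable, that has the following property. For each essential extension
$\iota\colon G\to H$ in $\U$ with $H$ projectable, there is an injective $\U$-morphism
$\varphi\colon K\to H$ with $\varphi\circ\epsilon=\iota$.
\end{definition}

An $\ell$-subgroup $G$ of an $\ell$-group $H$ is \emph{large} if for each $0<y\in H$ there
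are $g\in G$ and an integer $n\geq1$ with $0<g\leq ny$. Every non-zero ideal of $H$ then
contains a non-zero element of $G$. Hence
\begin{equation}\label{e:large}
\text{\emph{if $G$ is large in $H$, an $\ell$-homomorphism on $H$ injective on $G$ is
injective.}}
\end{equation}
The next lemma is classical \cite{Conrad71}. We include a proof for completeness.

\begin{lemma}\label{l:ess}
An extension $G\seq H$ in $\U$ is essential if and only if $G$ is large in $H$.
\end{lemma}
\begin{proof}
One direction is \eqref{e:large}. For the other, identify $H$ with its Yosida
representation, so that $u=1$, and let $0<y\in H$. Choose $n$ with $(ny-u)^+\neq0$, and
let $F$ be the closed set on which $ny\leq1$. Restriction $H\to\C(F)$ annihilates
$(ny-u)^+$. By essentiality it annihilates some $0<g\in G$. Choose $m$ with $g\leq mu$.
Then $g\leq mny$, because $g=0$ on $F$ and $ny>1$ off $F$.
\end{proof}

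\section{Continuous functions on the compactified spectrum}\label{s:rep}

Since $Z$ is dense in $W$, restriction $\C(W)\to\R^Z$ is an injective $\ell$-homomorphism
that preserves the supremum norm. We identify $\C(W)$ with its image. Thus $\C(W)$ is
closed under uniform limits in $\R^Z$, and its $\{0,1\}$-valued members are the
characteristic functions $\chi_A$ with $A\in\Ba$.

For $g\in G$ put $g^\sharp:=\widehat g\circ\lambda\in\R^Z$. The map $g\mapsto g^\sharp$ is
an $\ell$-homomorphism with $u^\sharp=1$, and it is injective because $\lambda$ is onto.
Since $\p\seq\lambda(\p)$, each $\p\in Z$ gives an $\ell$-homomorphism
\[
\rho_\p\colon G/\p\longrightarrow\R,\qquad g+\p\longmapsto g^\sharp(\p).
\]

\begin{lemma}\label{l:sharp}
For each $g\in G$ we have $g^\sharp\in\C(W)$.
\end{lemma}
\begin{proof}
As $g=g^+-g^-$, we may assume $g\geq0$. For $n\geq1$ set
\[
s_n:=\frac1n\sum_{j\geq0}\chi_{\Ss((ng-ju)^+)}.
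\]
The sum is finite because $u$ is a strong unit, so $s_n\in\C(W)$. Now $ns_n(\p)$ counts
the integers $j\geq0$ such that $ng>ju$ in the totally ordered group $G/\p$. Since
$\rho_\p$ preserves order, this inequality holds when $j<ng^\sharp(\p)$ and fails when
$j>ng^\sharp(\p)$. Therefore $0\leq s_n-g^\sharp\leq1/n$ on $Z$, and $g^\sharp$ is the
uniform limit of the $s_n$.
\end{proof}

\begin{definition}[\cite{BMMP}]\label{d:PH}
Let $\PH(G)$ be the $\ell$-subgroup of $\C(W)$ generated by the functions $g^\sharp$
($g\in G$) and $\chi_A$ ($A\in\Ba$). Let $\pi\colon G\to\PH(G)$ be the extension in $\U$
given by $\pi(g):=g^\sharp$.
\end{definition}

\section{The piecewise description of $\PH(G)$}\label{s:piece}

By (P1) we may regard $G$ as an $\ell$-subgroup of
\[
\Pi:=\prod_{\p\in Z}G/\p .
\]
For $f\in\Pi$ put $\Ss(f):=\{\p\in Z\mid f(\p)\neq0\}$, which agrees with the earlier
notation when $f\in G$. The factors of $\Pi$ are totally ordered, so two elements are
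orthogonal exactly when their supports are disjoint.

If $f$ belongs to any product of groups indexed by $Z$, and $A\seq Z$, we write $f_A$ for
the element equal to $f$ on $A$ and to $0$ off $A$. Let $L\seq\Pi$ be the set of all
elements
\begin{equation}\label{e:piece}
f=\sum_{i=1}^l(a_i)_{A_i},\qquad\text{where $a_i\in G$ and the sets $A_i\in\Ba$
partition $Z$.}
\end{equation}
Any two such partitions have a common refinement. Hence $L$ is an $\ell$-subgroup of $\Pi$
containing $G$, and $f_A\in L$ whenever $f\in L$ and $A\in\Ba$.

\begin{lemma}\label{l:L}
The $\ell$-group $L$ is projectable. For each $0<f\in L$ there is $g\in G$ with
$0<g\leq f$; in particular, $G$ is large in $L$.
\end{lemma}
\begin{proof}
Let $f$ be as in \eqref{e:piece}. Its support $A:=\bigcup_i(A_i\cap\Ss(a_i))$ lies in
$\Ba$. So each $e\in L$ splits in $L$ as $e=e_A+e_{Z\setminus A}$, with $e_A\in f^\pperp$
and $e_{Z\setminus A}\in f^\perp$. Thus $L$ is projectable.

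By (P2), $Z\setminus\Ss(a)=\bigcup\{\Ss(k)\mid k\in G,\ k\perp a\}$ for all $a\in G$. With
(P3), this shows that each member of $\Ba$ is a union of supports of elements of $G$. Now
suppose $f>0$. Pick $\p\in\Ss(f)$, the index $i$ with $\p\in A_i$, and $k\in G$ with
$\p\in\Ss(k)\seq A_i$. Then $g:=|a_i|\wedge|k|$ is non-zero at $\p$, vanishes off $A_i$,
and satisfies $g\leq|a_i|=f$ on $A_i$. Hence $0<g\leq f$.
\end{proof}

Let $\rho\colon L\to\R^Z$ be the $\ell$-homomorphism that acts as $\rho_\p$ in the
coordinate $\p$. It sends $g\in G$ to $g^\sharp$, and it sends the element
\eqref{e:piece} to $\sum_i a_i^\sharp\chi_{A_i}$.

\begin{theorem}\label{t:iso}
The map $\rho$ is an isomorphism of $L$ onto $\PH(G)$ that extends $\pi$.
\end{theorem}
\begin{proof}
Since $\rho$ is injective on $G$, it is injective by Lemma~\ref{l:L} and \eqref{e:large}.
Its image is an $\ell$-group containing all $g^\sharp$ and all $\chi_A=\rho(u_A)$ with
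$A\in\Ba$, so it contains $\PH(G)$. Conversely, if $a\in G$, $A\in\Ba$, and $|a|\leq nu$,
then
\[
a^\sharp\chi_A=(a^\sharp\wedge n\chi_A)\vee(-n\chi_A)\in\PH(G).
\]
Hence $\rho(L)\seq\PH(G)$.
\end{proof}

In particular, $\PH(G)$ consists of the sums $\sum_i a_i^\sharp\chi_{A_i}$ over finite
partitions of $Z$ in $\Ba$, as was also shown in \cite[\S4]{BMMP}.

\section{The universal property}\label{s:hull}

\begin{lemma}\label{l:min}
If $G$ is large in a projectable $\ell$-group $H$, then there is an injective
$\ell$-homomorphism $L\to H$ that is the identity on $G$.
\end{lemma}
\begin{proof}
All polars are computed in $H$. For $\p\in Z$ put
\[
O_\p:=\bigcup_{k\in G\setminus\p}k^\perp,
\qquad\text{and let}\qquad
\Omega:=\prod_{\p\in Z}H/O_\p .
\]
The union is directed by (P3), so $O_\p$ is an ideal of $H$. We think of $H/O_\p$ as the
group of germs at $\p$.

By (P2) we have $O_\p\cap G=\p$. Hence each $G/\p$ embeds in $H/O_\p$, and $\Pi$ embeds in
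$\Omega$ coordinatewise, compatibly with the operations $f\mapsto f_A$. The natural map
$H\to\Omega$ agrees with this embedding on $G$, so it is injective by \eqref{e:large}. We
may therefore regard $L$ and $H$ as $\ell$-subgroups of $\Omega$ containing the same copy
of $G$. It suffices to show that $L\seq H$.

The family
\[
\mathscr A:=\{A\seq Z\mid y_A\in H\text{ for all }y\in H\}
\]
is a Boolean algebra of sets, because $y_Z=y$, $y_{Z\setminus A}=y-y_A$, and
$y_{A\cap B}=(y_A)_B$. We check that it contains $\Ss(g)$ for each $g\in G$. Given
$y\in H$, write $y=y'+y''$ with $y'\in g^\pperp$ and $y''\in g^\perp$, and let $\p\in Z$.
\begin{itemize}
\item If $g\notin\p$, then $y''\in g^\perp\seq O_\p$, so $y'(\p)=y(\p)$.
\item If $g\in\p$, then (P2) gives $k\in G\setminus\p$ with $k\in g^\perp$. Then
$y'\in k^\perp\seq O_\p$, so $y'(\p)=0$.
\end{itemize}
Thus $y_{\Ss(g)}=y'\in H$. It follows that $\Ba\seq\mathscr A$, so $H$ contains every sum
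\eqref{e:piece}.
\end{proof}

We can now prove the main theorem of \cite{BMMP}.

\begin{theorem}\label{t:main}
For every $\U$-object $(G,u)$, the extension $\pi\colon G\to\PH(G)$ is a projectable hull
of $(G,u)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{t:iso} and Lemma~\ref{l:L}, the $\U$-object $\PH(G)$ is projectable and
$\pi(G)$ is large in it. So $\pi$ is essential by Lemma~\ref{l:ess}.

Let $\iota\colon G\to H$ be an essential extension in $\U$ with $H$ projectable. By
Lemmas~\ref{l:ess} and~\ref{l:min}, $\iota$ extends to an injective $\ell$-homomorphism
$\psi\colon L\to H$. Then $\varphi:=\psi\circ\rho^{-1}\colon\PH(G)\to H$ is an injective
$\ell$-homomorphism with $\varphi\circ\pi=\iota$. It preserves the unit because $\pi$ and
$\iota$ do.
\end{proof}

\begin{remark}\label{r:general}
The proofs of Lemmas~\ref{l:L} and~\ref{l:min} use only (P1)--(P3) and \eqref{e:large}.
They therefore apply to any Abelian $\ell$-group $G$, Archimedean or not, with or without
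a unit: $L$ is projectable, contains $G$ as a large $\ell$-subgroup, and embeds over $G$
in every $\ell$-group with these two properties. This recovers the classical existence of
the hull \cite{Chambless,Conrad73} in the Abelian case.
\end{remark}

\section{Examples}\label{s:ex}

The first example shows that the maps $\rho_\p$ may have non-zero kernels, although $\rho$
is injective on $L$. The second shows that Theorem~\ref{t:iso} needs the Archimedean
hypothesis.

\begin{example}
Let $G$ be the $\ell$-group of convergent real sequences, with $u=1$, and write $\coz g$
for the set of indices at which $g$ is non-zero. Every subset of $\N$ has this form. For
an ultrafilter $\mathscr U$ on $\N$, consider the prime ideal
$\p_{\mathscr U}:=\{g\mid\coz g\notin\mathscr U\}$. If $\p$ is a minimal prime, then by
(P2) and (P3) the sets $\coz k$ with $k\notin\p$ generate an ultrafilter $\mathscr U$, and
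$\p=\p_{\mathscr U}$. Distinct ultrafilters give incomparable primes, so each
$\p_{\mathscr U}$ is minimal. Hence $Z=W=\beta\N$, and $g^\sharp(\p_{\mathscr U})$ is the
limit of $g$ along $\mathscr U$.

By Theorem~\ref{t:iso}, the hull consists of the sequences that agree with a convergent
sequence on each cell of a finite partition of $\N$. These are the bounded sequences with
finitely many cluster points. If $\mathscr U$ is free, the class of $(2^{-n})_{n}$ is a
non-zero element of the kernel of $\rho_{\p_{\mathscr U}}$.
\end{example}

\begin{example}
Let $G=\Z\times\Z$ with the lexicographic order and the strong unit $(1,0)$. The only
minimal prime is $\{0\}$, so $L=G$, in agreement with Remark~\ref{r:general}. However, the
only unit-preserving $\ell$-homomorphism $G\to\R$ annihilates $(0,1)$, so passing to real
values is no longer injective.
\end{example}

\begin{thebibliography}{99}

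\bibitem{BMMP} R. N. Ball, V. Marra, D. McNeill, and A. Pedrini,
\emph{From Freudenthal's spectral theorem to projectable hulls of unital Archimedean
lattice-groups, through compactifications of minimal spectra},
Forum Math. \textbf{30} (2018); arXiv:1406.3152.

\bibitem{BKW} A. Bigard, K. Keimel, and S. Wolfenstein,
\emph{Groupes et anneaux r\'eticul\'es}, Lecture Notes in Math. 608, Springer, 1977.

\bibitem{Bleier} R. D. Bleier, \emph{The SP-hull of a lattice-ordered group},
Canad. J. Math. \textbf{26} (1974), 866--878.

\bibitem{Chambless} D. A. Chambless, \emph{Representation of the projectable and strongly
projectable hulls of a lattice-ordered group},
Proc. Amer. Math. Soc. \textbf{34} (1972), 346--350.

\bibitem{Conrad71} P. Conrad, \emph{The essential closure of an Archimedean
lattice-ordered group}, Duke Math. J. \textbf{38} (1971), 151--160.

\bibitem{Conrad73} P. Conrad, \emph{The hulls of representable $l$-groups and $f$-rings},
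J. Austral. Math. Soc. \textbf{16} (1973), 385--415.

\bibitem{HKM} A. W. Hager, C. M. Kimber, and W. Wm. McGovern,
\emph{Weakly least integer closed groups},
Rend. Circ. Mat. Palermo (2) \textbf{52} (2003), 453--480.

\bibitem{HM1} A. W. Hager and W. Wm. McGovern, \emph{The Yosida representation of the
projectable hull of an archimedean $\ell$-group with weak unit},
Quaest. Math. \textbf{40} (2017).

\bibitem{HM2} A. W. Hager and W. Wm. McGovern, \emph{The projectable hull of an
archimedean $\ell$-group with weak unit},
Categ. Gen. Algebr. Struct. Appl. \textbf{7} (2017).

\bibitem{HW} A. W. Hager and B. Wynne, \emph{Sufficiently many projections in archimedean
vector lattices with weak unit}, arXiv:2404.17628.

\bibitem{Keimel} K. Keimel, \emph{The representation of lattice-ordered groups and rings
by sections in sheaves}, in Lecture Notes in Math. 248, Springer, 1971, 1--98.

\bibitem{LZ} W. A. J. Luxemburg and A. C. Zaanen, \emph{Riesz spaces. Vol.~I},
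North-Holland, 1971.

\bibitem{Yosida} K. Yosida, \emph{On vector lattice with a unit},
Proc. Imp. Acad. Tokyo \textbf{17} (1941), 121--124.

\end{thebibliography}

\end{document}
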